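# Ground states of lattice gases with almost convex interactions: molecules of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jędrzejewski and Miękisz studied a one-dimensional lattice gas whose pair interaction $V$ is repulsive and strictly convex only from distance 2 on. They proved that if $V(1)=0$ and $V(2)\ge\frac72\sum_{r\ge3}V(r)$, then the particles form 2-molecules distributed in the most homogeneous way, and they conjectured a similar result for $n$-molecules. We prove the conjecture for every $n$ and remove the condition on the tail. Two linear inequalities involving only $V(1),\dots,V(3n)$ imply that the $n$-molecule most homogeneous state is the unique ground state at every density up to $1/2$, and that the density is a complete devil's staircase in the chemical potential. The inequalities are sharp for short-range interactions. For $n=2$ and $V(1)=0$ it suffices that $V(2)\ge\frac83V(3)$, and the constant $8/3$ is optimal. We also determine the low-density ground state of every summable interaction that is strictly convex from distance 2 on.

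*Key words:* lattice gases; nonconvex interactions; most homogeneous configurations; devil's staircase.

## 1 Introduction

The one-dimensional lattice gas with a strictly convex repulsion is one of the few long-range systems whose ground states are known at every density. Hubbard [1] and Pokrovsky and Uimin [2] showed that its particles are spread as evenly as the lattice allows. The density, as a function of the chemical potential, is a complete devil's staircase [3, 4]. The ground-state measure is unique at each density [5], and Shi and Xue [6] have recently given a unified treatment of the model.

Convexity often fails at short distances. This happens in models of adsorption [7], and it appears to happen for the effective ion–ion interaction of the Falicov–Kimball model. There Gruber, Ueltschi and Jędrzejewski [8] found evidence for evenly spread aggregates of $n$ adjacent particles, called $n$-molecules.

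Motivated by this, Jędrzejewski and Miękisz [9, 10] asked whether such ground states can be produced by changing a convex interaction at short distances only. They settled the case $n=2$ for interactions that are strictly convex from distance 2 on and satisfy

$$V(1)\le0,\qquad V(2)+\tfrac12V(1)\ge\tfrac72\sum_{r\ge3}V(r)\tag{1}$$

(see [9], Theorem 1 and Section 5). They expected the same kind of result for every $n$.

Molecular staircases were later found in models of Rydberg gases by Lan and collaborators [11, 12]. These authors computed the plateaus under the assumption that only one kind of molecule occurs, and they tested the assumption numerically on configurations of bounded period. Giuliani, Lebowitz and Lieb proved periodicity for reflection positive repulsions, on the lattice in zero field [13] and in the continuum at any magnetization [14]. We know of no published proof of the conjecture of [9].

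Here we prove the conjecture, under a criterion that does not depend on the tail of the interaction. The new tool is an inequality for the interaction of two groups of particles. It compares an arbitrary configuration with configurations of $n$-molecules without moving any particle. It thereby replaces the rearrangement and insertion arguments of [9], the second of which is the source of the tail in (1).

Section 2 defines the model and computes the energy of the molecular states. Section 3 explains the strategy and states the main theorem and its corollaries. Section 4 contains the two lemmas on which the proof rests, and the proof itself. Section 5 discusses sharpness, interactions that are nonconvex over a longer range, and limitations. Two elementary facts about convex sequences are placed in the Appendix.

## 2 Lattice-gas models and molecular states

A *configuration* is a set $X\subset\mathbb Z$ of occupied sites. Two particles at distance $r$ have interaction energy $V(r)$, and a finite configuration has energy

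$$E(X)=\sum_{x,y\in X,\ x<y}V(y-x).$$

For a sequence $f$ we write $f''(r)=f(r-1)-2f(r)+f(r+1)$. The class $\mathcal V_{r_0}$ consists of the absolutely summable $V$ with $V''(r)>0$ for all $r>r_0$. Such a $V$ is positive and decreasing for $r\ge r_0$. Its values at $r<r_0$ are arbitrary.

A translation-invariant probability measure $P$ on configurations has density $\rho(P)=P(0\in X)$ and energy density

$$e(P)=\sum_{r\ge1}V(r)\,P(0,r\in X)=\lim_{N\to\infty}\frac1N\int E(X\cap[1,N])\,dP .$$

A *ground state at density $\rho$* is a minimizer of $e(P)$ subject to $\rho(P)=\rho$. Thus, as in [9], ground states are measures, and isolated interfaces are disregarded. The minimum $e(\rho)$ is a convex function of $\rho$. Exchanging particles and holes gives

$$e(1-\rho)=e(\rho)+(1-2\rho)\sum_rV(r),\tag{2}$$

so it is enough to consider $0<\rho\le1/2$.

A configuration $\{z_j\}_{j\in\mathbb Z}$, listed in increasing order, is *most homogeneous* if for every $m$ the distances $z_{j+m}-z_j$ take at most two consecutive values. We use the following known result.

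**Theorem 0** (Most homogeneous states [5]; see also [1, 2, 6]). *For every $\tau\ge1$ there is exactly one translation-invariant probability measure supported by the most homogeneous configurations of density $1/\tau$. Under this measure, the distance between $m$-th neighbors has mean $m\tau$ and takes values in $\{\lfloor m\tau\rfloor,\lfloor m\tau\rfloor+1\}$.*

A *$k$-molecule* is a maximal run of $k$ consecutive occupied sites. Its energy is

$$E_k=\sum_{r<k}(k-r)V(r).$$

Fix $n\ge1$. Take the measure of Theorem 0 with $\tau=n/\rho$ and replace each particle $z_j$ by the molecule $\{z_j,\dots,z_j+n-1\}$. We call the result the *$n$-molecule most homogeneous state* $P_{n,\rho}$, and we write $e_n(\rho)$ for its energy density.

As observed in [9], two $n$-molecules whose first particles are at distance $D$ interact through

$$U(D)=\sum_{|j|<n}(n-|j|)\,V(D+j).\tag{3}$$

This formula makes sense for all $D\ge n$. If $V\in\mathcal V_{r_0}$, then $U$ is summable and strictly convex for $D\ge r_0+n-1$.

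Put $d_m=\lfloor mn/\rho\rfloor$ and assume $d_1\ge r_0+n-1$. Let

$$L_m(x)=a_m-b_mx$$

be the affine function that agrees with $U$ at $d_m$ and $d_m+1$, and set

$$\mu_\rho=\frac1n\Big(E_n+\sum_{m\ge1}a_m\Big),\qquad p_\rho=\sum_{m\ge1}m\,b_m .$$

**Lemma 0** (Energy of the molecular state). *The numbers $a_m,b_m$ are positive, and $\mu_\rho,p_\rho$ are finite. For integers $D\ge r_0+n-1$ we have $U(D)\ge L_m(D)$, with equality only at $d_m$ and $d_m+1$. Moreover,*

$$e_n(\rho)=\mu_\rho\,\rho-p_\rho=\frac{\rho E_n}{n}+\frac1n\sum_{m\ge1}\sum_{D>mn/\rho}(\rho D-mn)\,U''(D).\tag{4}$$

*Proof.* By Lemma A1, $U(x)=\sum_{D>x}(D-x)U''(D)$ for integers $x\ge r_0+n-1$. Hence

$$L_m(x)=\sum_{D>d_m}(D-x)\,U''(D).\tag{5}$$

This gives the positivity of $a_m,b_m$ and the comparison with $U$. It also gives $mb_m\le a_m$ and

$$\sum_ma_m\le\frac\rho n\sum_{D>d_1}D^2U''(D)<\infty .\tag{6}$$

By Theorem 0, the mean interaction of a molecule with its $m$-th right neighbor is $L_m(mn/\rho)$. Therefore $e_n(\rho)=\frac\rho n\big(E_n+\sum_mL_m(mn/\rho)\big)$, which is (4). ∎

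## 3 Basic ideas and the main result

Hubbard's argument groups pairs of particles into first neighbors, second neighbors, and so on. It then applies convexity to each group, whose mean distance is fixed by the density.

In a molecular state most of these groups contain two very different distances, so convexity gives a poor bound. The groups of $n$-th, $2n$-th, … neighbors are the exception. In $P_{n,\rho}$ the distance between $mn$-th neighbors is exactly the distance between two molecules. We shall therefore bound the whole interaction between different molecules, whatever their sizes, by an expression that involves only these groups.

Two examples show which conditions to expect. Put

$$S_0=0,\qquad S_k=\sum_{r=1}^kr\,V(r).$$

For $V\in\mathcal V_2$ the sequence $S_1,S_2,\dots$ is strictly increasing.

**Example 1.** At very low density, molecules hardly interact, so the energy per particle of a single molecule should be minimal. Since

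$$\frac{E_{k+1}}{k+1}-\frac{E_k}{k}=\frac{S_k}{k(k+1)},\tag{7}$$

the largest minimizer is the $n$ with $S_{n-1}\le0<S_n$. If $S_{n-1}=0$, as for $n=2$ and $V(1)=0$, the sizes $n-1$ and $n$ tie. The interaction between molecules must then break the tie.

**Example 2.** Compression favors larger molecules. Let $V(1),\dots,V(5)$ equal $0,c,3,2,1$, with $c>4$, and let $V$ vanish beyond distance 5. At density $1/2$, the periodic configuration $[\bullet\bullet\circ\,\circ]$ has energy density $2$, while $[\bullet\bullet\bullet\circ\circ\,\circ]$ has energy density $(c+4)/6$. The 2-molecules lose when $c<8$. They still lose after a small strictly convex tail is added on $r\ge2$. So $S_n$ must exceed a threshold that depends on the density.

The threshold we obtain is

$$B_n(d)=U(d)+(d-n)\big(U(d)-U(d+1)\big).$$

For $d=\lfloor n/\rho\rfloor$ it equals $L_1(n)$. By (5), $B_n(d)$ is positive and decreases to $0$ as $d\to\infty$. Substituting (3) gives

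$$B_n(2n)=\sum_{r=n+1}^{2n}r\,V(r)-\sum_{j=1}^nj\,V(2n+j).\tag{8}$$

**Theorem 1** ($n$-molecule most homogeneous ground states). *Let $V\in\mathcal V_2$, $n\ge1$ and $0<\rho\le1/2$. If*

$$S_{n-1}\le0\qquad\text{and}\qquad S_n>B_n\big(\lfloor n/\rho\rfloor\big),\tag{9}$$

*then $P_{n,\rho}$ is the unique ground state at density $\rho$. In particular, this holds at every density $0<\rho\le1/2$ if*

$$\sum_{r=1}^{n-1}rV(r)\le0\qquad\text{and}\qquad\sum_{r=1}^{n}rV(r)-\sum_{r=n+1}^{2n}rV(r)+\sum_{j=1}^njV(2n+j)>0 .\tag{10}$$

The proof is given in Section 4. The first corollary sharpens the theorem of [9].

**Corollary 1** (2-molecules). *Let $V\in\mathcal V_2$. If $V(1)\le0$ and*

$$V(2)+\tfrac12V(1)\ge\tfrac83V(3),$$

*then $P_{2,\rho}$ is the unique ground state for every $0<\rho\le1/2$. The constant $8/3$ cannot be lowered, even when $V(1)=0$.*

*Proof.* By (8), $B_2(4)=3V(3)+4V(4)-V(5)-2V(6)$. Hence

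$$16V(3)-3B_2(4)=7V''(4)+2V''(5)+4V(6)>0,$$

and $S_2\ge\frac{16}3V(3)>B_2(4)$. Example 2 shows that the constant is optimal. ∎

The second corollary answers the question of [9] for every $n$ and every summable convex tail.

**Corollary 2** (Short-range modifications). *For every $V_0\in\mathcal V_1$ and $n\ge2$ there is a $V\in\mathcal V_2$, equal to $V_0$ at all distances larger than $n$, whose unique ground state at every density $0<\rho\le1/2$ is $P_{n,\rho}$.*

*Proof.* For $r\ge2$ set $V(r)=V_0(r)+\lambda\max(n+1-r,0)$, with $\lambda>0$. Choose $V(1)$ so that $S_{n-1}=0$. Then $S_n=n(V_0(n)+\lambda)$, while $B_n(2n)$ does not depend on $\lambda$. So (10) holds for large $\lambda$. ∎

**Corollary 3** (The dilute gas). *Let $V\in\mathcal V_2$, and let $S_\infty=\lim_kS_k$, possibly $+\infty$.*

*(a) If $S_\infty>0$, there is a unique $n$ with $S_{n-1}\le0<S_n$. For all sufficiently small $\rho>0$, the unique ground state is $P_{n,\rho}$.*

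*(b) If $S_\infty\le0$, the unique ground state at any density is a mixture of the empty and the full configuration.*

*Proof.* Part (a) follows from Theorem 1, since $B_n(d)\to0$.

For (b), put $\kappa=P(0\in X,\,1\notin X)$. Then $P(0,r\in X)\ge\rho-r\kappa$. Equality holds for $r=1$, and if $\kappa>0$ the inequality is strict for large $r$. As $V(r)>0$ for $r\ge2$,

$$e(P)\ge\rho\sum_rV(r)-\kappa S_\infty\ge\rho\sum_rV(r).$$

Equality holds throughout exactly when $\kappa=0$, that is, when $P$ is supported by the empty and the full configuration. ∎

**Corollary 4** (Complete devil's staircase). *Let $V\in\mathcal V_2$ satisfy (10). For every chemical potential $\mu$, the function $e(\rho)-\mu\rho$ has a unique minimizer $\rho(\mu)$, which is continuous in $\mu$. Every rational density occupies an interval of $\mu$ of positive length, and these intervals cover the $\mu$-axis up to a null set. If $0<\rho<1/2$ and $n/\rho=q/s$ in lowest terms, the interval has length*

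$$\frac1n\sum_{k\ge1}kq\;U''(kq).\tag{11}$$

Formula (11) is that of Bak and Bruinsma [3], adapted to molecules as in [11, 12]. What is new is the proof that it describes the true ground states. Corollary 4 is proved at the end of Section 4.

## 4 Two lemmas on splitting a configuration into clusters

Throughout this section $V\in\mathcal V_{r_0}$ with $r_0\ge2$, and $n\ge1$ is fixed.

**Lemma 1** (Interaction of two groups of particles). *Let $A$ and $B$ be finite nonempty configurations with $\min B-\max A\ge r_0$, and write $A\cup B=\{x_1<x_2<\cdots\}$. Then*

$$\gamma(A,B):=\sum_{x\in A,\ y\in B}V(y-x)-\frac1n\sum_{m\ge1}\ \sum_{i:\ x_i\in A,\ x_{i+mn}\in B}U(x_{i+mn}-x_i)\ \ge\ 0 .$$

*The inequality is strict if $n$ does not divide $|A|$.*

*Proof.* Let $g=\min B-\max A$, and put $f(j)=V(g+j)$ for $j\ge0$. Then $w(j)=f''(j)$ is positive for $j\ge1$.

Number the particles of $A$ by $u=1,2,\dots$ from right to left, and those of $B$ by $v=1,2,\dots$ from left to right. Let $\alpha_u$ be the number of empty sites between particle $u$ and $\max A$. Let $\beta_v$ be the number of empty sites between $\min B$ and particle $v$. Both sequences are nondecreasing and start at $0$.

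The particles $u$ and $v$ are $(u+v-1)$-th neighbors in $A\cup B$, and their distance is $g+\alpha_u+\beta_v+u+v-2$. For $s,t\ge0$ put

$$p_s=\#\{u:\alpha_u\le s\},\qquad q_t=\#\{v:\beta_v\le t\}.$$

**Stage one: summing over empty sites instead of particles.** By Lemma A1, the interaction of $u$ and $v$ equals

$$\sum_{s\ge\alpha_u}\ \sum_{t\ge\beta_v}w(s+t+u+v-1).$$

If $n$ divides $u+v-1$, the corresponding value of $U$ is the same sum with $w(\cdot)$ replaced by $\sum_{|j|<n}(n-|j|)\,w(\cdot+j)$. The conditions $s\ge\alpha_u$ and $t\ge\beta_v$ are equivalent to $u\le p_s$ and $v\le q_t$.

For $y\ge0$ define $F_y(M)=f(y+M)$, $M\ge0$. Let $\widetilde F_y$ agree with $F_y$ at the multiples of $n$ and be affine between them. For $M\ge1$ we have $F_y''(M)=w(y+M)$ and

$$\widetilde F_y''(M)=\begin{cases}\dfrac1n\displaystyle\sum_{|j|<n}(n-|j|)\,w(y+M+j)&\text{if }n\mid M,\\[2mm]0&\text{otherwise.}\end{cases}$$

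Put $G_y=\widetilde F_y-F_y$. Exchanging the order of summation in the two nonnegative sums that make up $\gamma$, we get

$$\gamma(A,B)=-\sum_{s,t\ge0}\ \sum_{u\le p_s}\ \sum_{v\le q_t}G_{s+t}''(u+v-1).$$

The inner double sum telescopes, and $G_y(0)=0$. Thus

$$\gamma(A,B)=\sum_{s,t\ge0}\Big[G_{s+t}(p_s)+G_{s+t}(q_t)-G_{s+t}(p_s+q_t)\Big].\tag{12}$$

**Stage two: subadditivity modulo $n$.** For $0\le r\le n$ let

$$\delta_y(r)=\Big(1-\frac rn\Big)f(y)+\frac rn\,f(y+n)-f(y+r).$$

This function is strictly concave and vanishes at $0$ and $n$. Extend it with period $n$. Writing $[M]=n\lfloor M/n\rfloor$, we have

$$G_y(M)=\delta_{y+[M]}(M).$$

The slope of $\delta_y$ drops by $\sum_{0<j<n}w(y+j)$ across $[0,n]$, so $0\le\delta_y\le n\sum_{0<j<n}w(y+j)$. Since $p_s,q_t$ are bounded and $\sum_jj\,w(j)<\infty$, the three series in (12) converge separately.

Set $Y(s,t)=s+t+[p_s+q_t]$. By Lemma A2,

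$$G_{s+t}(p_s+q_t)=\delta_{Y(s,t)}(p_s+q_t)\le\delta_{Y(s,t)}(p_s)+\delta_{Y(s,t)}(q_t).\tag{13}$$

For fixed $s$, the integers $Y(s,t)$ increase strictly with $t$ and are at least $s+[p_s]$. Therefore

$$\sum_{t\ge0}\delta_{Y(s,t)}(p_s)\le\sum_{y\ge s+[p_s]}\delta_y(p_s)=\sum_{t\ge0}G_{s+t}(p_s).\tag{14}$$

In the same way, for fixed $t$,

$$\sum_{s\ge0}\delta_{Y(s,t)}(q_t)\le\sum_{s\ge0}G_{s+t}(q_t).$$

Inserting these bounds and (13) into (12) gives $\gamma(A,B)\ge0$.

Suppose now that $n\nmid|A|$, and take $s$ so large that $p_s=|A|$. Then $\delta_y(p_s)>0$ for all $y$.

- If $|B|<n$, then $1\le q_t<n$, and (13) is strict by Lemma A2.
- If $|B|\ge n$, then $Y(s,t)\ge s+[p_s]+t+n$ for large $t$. So $Y(s,\cdot)$ omits some value $y\ge s+[p_s]$, and (14) is strict. ∎

Cut a configuration at every place where two consecutive particles are at distance at least $r_0$. We call the pieces *clusters*. For $r_0=2$ the clusters are the molecules.

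Fix $0<\rho\le1/2$ with $d_1\ge r_0+n-1$. For a finite cluster $C=\{x_1<\dots<x_k\}$ define

$$\Phi(C)=E(C)-\frac knE_n-\frac1n\sum_{m\ge1}\ \sum_{1\le i\le k-mn}L_m(x_{i+mn}-x_i).$$

The last sum is empty when $k\le n$, and $\Phi$ vanishes on the $n$-molecule.

**Lemma 2** (Reduction to a single cluster). *Suppose that for some $\varepsilon>0$ every finite cluster $C$ satisfies:*

1. *$\Phi(C)\ge0$ if $|C|<n$;*
2. *$\Phi(C)>0$ if $|C|=n$ and $C$ is not a molecule;*
3. *$\Phi(C)\ge\varepsilon|C|$ if $|C|>n$.*

*Then every translation-invariant $P$ satisfies*

$$e(P)\ge\mu_\rho\,\rho(P)-p_\rho ,\tag{15}$$

*with equality only for $P=P_{n,\rho}$. In particular, $P_{n,\rho}$ is the unique ground state at density $\rho$.*

*Proof.* **Stage one: a bound in finite volume.** Let $X=\{x_1<\dots<x_K\}\subset[1,N]$ have clusters $C_1,C_2,\dots$, listed from left to right. Write $D_{m,i}=x_{i+mn}-x_i$ and

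$$\Psi(X)=E(X)-\frac1n\sum_{m,i}U(D_{m,i}).$$

Lemma 1 says that $\Psi(A\cup B)=\Psi(A)+\Psi(B)+\gamma(A,B)$ with $\gamma\ge0$. Apply this to the grouping $(C_1C_2)(C_3C_4)\cdots$ and to the grouping $C_1(C_2C_3)\cdots$, and take the average. The result is

$$\Psi(X)\ge\sum_j\Psi(C_j)+\frac12\sum_j\gamma(C_j,C_{j+1}).$$

By the definitions of $\Psi$ and $\Phi$, this is the same as

$$E(X)\ge\frac KnE_n+\frac1n\sum_{m,i}L_m(D_{m,i})+R(X),\tag{16}$$

where

$$R(X)=\sum_j\Phi(C_j)+\frac12\sum_j\gamma(C_j,C_{j+1})+\frac1n{\sum_{m,i}}'\big(U-L_m\big)(D_{m,i}).$$

The primed sum runs over the pairs $x_i,x_{i+mn}$ that lie in different clusters. Such pairs have $D_{m,i}\ge r_0+n-1$. Hence every term of $R$ is nonnegative, by the hypotheses and Lemmas 0 and 1.

For fixed $m$ there are $\max(K-mn,0)$ indices $i$. Each gap between consecutive particles is covered by at most $mn$ of the intervals $[x_i,x_{i+mn}]$. Therefore

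$$\sum_iL_m(D_{m,i})\ge a_mK-a_m\min(N,mn)-b_m\,mn\,N\,\mathbf 1_{X\ne\emptyset}.$$

By (6) and dominated convergence, $\sum_ma_m\min(N,mn)=o(N)$. So (16) yields, uniformly in $X$,

$$E(X)-\mu_\rho K+p_\rho N\ \ge\ p_\rho N\,\mathbf 1_{X=\emptyset}+R(X)-o(N).\tag{17}$$

Apply (17) to $X\cap[1,N]$, integrate with respect to $P$, divide by $N$, and let $N\to\infty$. This proves (15). By Lemma 0, $P_{n,\rho}$ attains equality.

**Stage two: the case of equality.** Suppose that $P$ attains equality in (15). By (17), $P(X=\emptyset)=0$ and

$$\int R(X\cap[1,N])\,dP=o(N).$$

By recurrence, $X$ is almost surely unbounded in both directions.

A finite pattern of probability $\pi>0$ occurs in $[1,N]$ on average $\pi N-O(1)$ times. So a pattern has probability zero if each of its occurrences adds a fixed positive amount to $R$. We apply this remark to four countable families of patterns. Where a pattern specifies a whole cluster, it includes the $r_0-1$ empty sites on either side.

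- *A string of $n+1$ consecutive particles within one cluster.* A cluster of $k>n$ particles contains $k-n$ such strings and contributes at least $\varepsilon k$ to $R$. Hence, almost surely, every cluster has at most $n$ particles.
- *A cluster of fewer than $n$ particles, together with the next cluster.* This contributes $\gamma/2>0$, by Lemma 1.
- *A cluster of $n$ particles that is not a molecule.* This contributes $\Phi>0$. Hence, almost surely, every cluster is an $n$-molecule.
- *A string of $m+1$ consecutive $n$-molecules whose first and last members are at a distance outside $\{d_m,d_m+1\}$.* This contributes to the primed sum, by Lemma 0.

Consequently the first particles of the molecules almost surely form a most homogeneous configuration. Its density is $\lim_mm/d_m=\rho/n$. Theorem 0 now gives $P=P_{n,\rho}$. ∎

**Remark** (Distant neighbors can be discarded). If $r_0\le n+1$, the requirement $d_1\ge r_0+n-1$ holds for all $\rho\le1/2$, and

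$$\Phi(C)\ \ge\sum_{0<j-i\le n}V(x_j-x_i)-\frac knE_n-\frac1n\sum_{1\le i\le k-n}L_1(x_{i+n}-x_i).\tag{18}$$

Indeed, let $m\ge2$ and $D=x_{i+mn}-x_i\ge2n$. Since $V$ decreases from $n+1$ on,

$$L_m(D)\le U(D)=\sum_{u,v=0}^{n-1}V(D+u-v)\le n\sum_{v=0}^{n-1}V(D-v)\le n\sum_{v=0}^{n-1}V(x_{i+mn-v}-x_i).$$

As $m\ge2$, $i$ and $v$ vary, the pairs on the right are distinct and have index difference larger than $n$. All pairs with index difference larger than $n$ have positive energy, so (18) follows.

**Proof of Theorem 1.** We apply Lemma 2 with $r_0=2$. Every cluster is a $k$-molecule, so hypothesis 2 is void.

If $k<n$, then $S_1,\dots,S_{n-1}\le0$, and (7) gives

$$\Phi(C)=k\Big(\frac{E_k}k-\frac{E_n}n\Big)\ge0 .$$

If $k>n$, then (18) gives

$$\Phi(C)\ge\sum_{r=1}^n(k-r)V(r)-\frac kn\sum_{r=1}^n(n-r)V(r)-\frac{k-n}nL_1(n)=\frac{k-n}{n}\big(S_n-B_n(d_1)\big).$$

Since $k-n\ge k/(n+1)$, hypothesis 3 follows from (9).

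Finally, $B_n(d_1)\le B_n(2n)$ for $\rho\le1/2$. By (8), condition (10) therefore implies (9) at every such density. ∎

**Proof of Corollary 4.** On $[0,1/2]$ we have $e=e_n$, with $e_n(0)=0$. By (4), the second derivative of $e$ on $(0,1/2)$ is a purely atomic measure. It is the sum of the masses $D\,U''(D)/n$ placed at the points $\rho=mn/D$. Thus $e'$ is a pure jump function on this interval, it jumps at every rational point, and its jumps are given by (11). Relation (2) gives the corresponding statements on $(1/2,1)$.

It follows that $e$ is strictly convex, so $\rho(\mu)$ is well defined and continuous. The plateaus of $\rho(\mu)$ are the jump intervals of $e'$, together with the two half-lines on which $\rho=0$ and $\rho=1$. They cover the axis up to a null set.

It remains to show that the plateau at $\rho=1/2$ has positive length. At this density, replace $L_1(x)$ by $L_1(x)+\eta(2n-x)$. For small $\eta>0$ the new line still lies below $U$ at all integers $D\ge r_0+n-1$. The value of $\Phi(C)$ is unchanged for $|C|\le n$, and it drops by at most $\eta|C|$ otherwise.

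For $\eta<\varepsilon$, stage one of Lemma 2 therefore gives (15) with $\mu_{1/2}+2\eta$ and $p_{1/2}+\eta$ in place of $\mu_{1/2}$ and $p_{1/2}$. So $e$ has two different supporting lines at $1/2$. ∎

## 5 Sharpness, extensions and applications

The first condition in (10) is necessary for the conclusion at all densities, by Corollary 3. The threshold in the second condition is exact for short-range interactions, for every $n$ and at every density.

**Proposition 1** (Sharpness). *Let $0<\rho\le1/2$ and $d=\lfloor n/\rho\rfloor$. Let $V$ be convex from distance 2 on and vanish beyond distance $d+1$. If $S_n<B_n(d)$, then $P_{n,\rho}$ is not a ground state. This remains true after any sufficiently small summable perturbation of $V$, in particular one that makes it strictly convex from distance 2 on.*

*Proof.* Formula (4) does not require strict convexity. Since $d\ge2n$, we have $L_m=0$ for $m\ge2$. Thus $\mu_\rho=(E_n+a_1)/n$ and $p_\rho=b_1$.

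Let $Q_0$ be the translation-invariant measure on the array of $n$-molecules with period $d+1$. Its energy per period is $E_n+U(d+1)$. Hence $e(Q_0)=\mu_\rho\,\rho(Q_0)-p_\rho$.

Let $Q_1$ be the corresponding measure for $(n+1)$-molecules with period $d+2$. The distances between particles of neighboring molecules are those counted in $U(d+1)$, together with distances at which $V$ vanishes. The energy per period is therefore $E_{n+1}+U(d+1)$. Using (7),

$$(d+2)\big[e(Q_1)-\mu_\rho\,\rho(Q_1)+p_\rho\big]=\frac{S_n-B_n(d)}{n}<0 .$$

Since $d\ge2n$,

$$\rho(Q_0)=\frac n{d+1}<\rho\le\frac nd\le\frac{n+1}{d+2}=\rho(Q_1).$$

The mixture of $Q_0$ and $Q_1$ with density $\rho$ gives positive weight to $Q_1$. Its energy density is thus smaller than $e_n(\rho)$. Both energy densities are continuous in $V$ in the $\ell^1$ norm. ∎

In Theorem 1, large molecules are produced by an attraction at distance 1. Jędrzejewski and Miękisz suggested instead keeping $V$ close to zero at all short distances, and a constant attractive core is the model of [12]. Lemma 2 covers both cases.

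**Theorem 2** (Flat core). *Let $n\ge2$ and $V\in\mathcal V_n$, with $V(r)=-J\le0$ for all $r<n$. Suppose that*

$$V(n)-\tfrac12(n-1)J\ge n^3\,V(n+1),\qquad V(r)\ge n^3\,V(r+1)\quad\text{for }n<r\le2n-2 .$$

*Then $P_{n,\rho}$ is the unique ground state for every $0<\rho\le1/2$, and the conclusions of Corollary 4 hold.*

*Proof.* We check the hypotheses of Lemma 2 with $r_0=n$. Let $C$ be a cluster of $k$ particles. Let $N_<$ and $N_=$ count its pairs at distance less than $n$ and exactly $n$, respectively.

The other sites within distance $n-1$ of a particle $x$ form the $n-1$ couples $\{x-j,\,x-j+n\}$, $0<j<n$. A fully occupied couple is a pair at distance $n$, and such a pair encloses at most $n-1$ particles. Hence

$$2N_<\le(n-1)(k+N_=).$$

Define $\widehat V(r)=0$ for $r<n$, $\widehat V(n)=V(n)-\frac12(n-1)J$, and $\widehat V(r)=V(r)$ for $r>n$. Since $E_n/n=-\frac12(n-1)J$, inequality (18) gives

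$$\Phi(C)\ge\sum_{0<j-i\le n}\widehat V(x_j-x_i)-\frac1n\sum_{1\le i\le k-n}L_1(x_{i+n}-x_i).$$

As $\widehat V(r)>0$ for $r\ge n$, hypotheses 1 and 2 follow.

Now let $k>n$, and consider the $k-n$ strings $x_i,\dots,x_{i+n}$. A pair with $\widehat V\ne0$ has index difference at least 2, so it lies in at most $n-1$ strings. Strings have only finitely many shapes. Hypothesis 3 therefore follows if every string, of span $D$ say, contains a pair at a distance $r$ with

$$\frac{\widehat V(r)}{n-1}>\frac{L_1(D)}n .\tag{19}$$

Suppose first that the string contains a pair at distance $n$. By (8),

$$L_1(D)\le L_1(n)\le B_n(2n)\le\tfrac12n(3n+1)\,V(n+1).$$

Since $\frac12(n-1)(3n+1)<n^3$, inequality (19) holds with $r=n$.

Suppose next that it contains no such pair. Two of its $n+1$ particles are congruent modulo $n$, so $D\ge2n$. Let $r$ be the smallest distance in the string that is at least $n$. Consecutive distances are at most $n-1$, so $n<r\le2n-2$.

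We claim that $r\le D-n+1$. Suppose not, and place the ends of the string at $0$ and $D$. Considering distances to the two ends shows that every particle lies in $[0,n-2]$ or in $[D-n+2,D]$. Shift the particles of the second interval to the left by $D-n+1$. All $n+1$ particles then lie in $[0,n-1]$, so two of them coincide. These two were at distance $D-n+1$, a contradiction.

By the claim and (3),

$$L_1(D)\le U(D)\le V(r)+(n^2-1)V(r+1)<\Big(1+\frac1n\Big)V(r),$$

which implies (19). The proof of Corollary 4 applies without change. ∎

At low density, Lemma 2 also handles an arbitrary short-range part, provided that a molecule is the best cluster.

**Theorem 3** (Arbitrary core). *Let $V\in\mathcal V_{r_0}$ with $r_0\ge2$. Suppose that hypotheses 1–3 of Lemma 2 hold with $\Phi(C)$ replaced by $E(C)-|C|E_n/n$. Then $P_{n,\rho}$ is the unique ground state for all sufficiently small $\rho>0$.*

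*Proof.* The two quantities coincide for $|C|\le n$. For $|C|>n$, the bound $L_m(D)\le a_m$ shows that $\Phi(C)$ is smaller by at most $\frac{|C|}n\sum_ma_m$. By (6), $\sum_ma_m\to0$ as $\rho\to0$. ∎

As an application of Theorem 1, let $V(r)=r^{-\alpha}$ for $r\ge2$ and $V(1)=-J$.

Take first $J=0$ and $n=2$. Condition (10) reads

$$3(2/3)^\alpha+4(1/2)^\alpha-(2/5)^\alpha-2(1/3)^\alpha<2 .$$

The left side decreases with $\alpha$ and equals $439/225$ at $\alpha=2$. So the 2-molecule staircase occurs for all $\alpha\ge2$, whereas (1) fails for all $\alpha\le4$.

For any $n\ge2$, condition (10) holds when

$$\sum_{r=2}^{n-1}r^{1-\alpha}\le J<\sum_{r=2}^nr^{1-\alpha}-B_n(2n).$$

By (8), $B_n(2n)<\int_n^\infty x^{1-\alpha}dx$ for $\alpha>2$, so this interval is nonempty whenever $\alpha\ge n+2$. For a steep enough power law, tuning the nearest-neighbor coupling alone thus produces a complete staircase of $n$-molecules.

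Some questions remain open. For interactions of infinite range, (9) is sufficient, but we do not claim that it is necessary at a given density. We also do not determine the ground states at densities where it fails; the numerical results of [12] indicate that molecules of different sizes can mix there. The factors $n^3$ in Theorem 2 are not optimized. Finally, Lemma 1 compares a configuration with molecules only, so it does not cover interactions whose best cluster contains empty sites.

## Appendix

**Lemma A1** (Convex sequences). *Let $f$ be convex on the integers $j\ge j_0$, with $f(j)\to0$ as $j\to\infty$. Then, for $j\ge j_0$,*

$$f(j)=\sum_{i>j}(i-j)\,f''(i)=\sum_{s,t\ge0}f''(j+1+s+t).$$

*If $f$ is summable, then $\sum_ii^2f''(i)<\infty$.*

*Proof.* The differences $f(j)-f(j+1)$ decrease to $0$, so they equal $\sum_{i>j}f''(i)$. Summing once more gives the first formula. The second holds because $s+t=i-j-1$ has $i-j$ solutions. Summing the first formula over $j$ gives the last assertion. ∎

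**Lemma A2** (Subadditivity modulo $n$). *Let $\delta$ be strictly concave on $\{0,\dots,n\}$ with $\delta(0)=\delta(n)=0$, and extend it with period $n$. Then $\delta(p)>0$ whenever $n\nmid p$, and*

$$\delta(p+q)\le\delta(p)+\delta(q).$$

*The inequality is strict if $n$ divides neither $p$ nor $q$.*

*Proof.* Positivity follows from strict concavity. If $n$ divides $p$ or $q$, equality holds. So we may assume $0<p,q<n$.

If $p+q\le n$, strict concavity gives

$$\delta(p)>\frac p{p+q}\,\delta(p+q),\qquad\delta(q)>\frac q{p+q}\,\delta(p+q),$$

and we add the two inequalities. If $p+q>n$, we apply this case to the function $r\mapsto\delta(n-r)$ and the numbers $n-p$ and $n-q$. ∎
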